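\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, enumerate}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{piece}[proposition]{}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{proposition}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\HH}{{\bf H}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\colim}{\mathop{\rm colim}\nolimits}
\newcommand{\dlog}{\mathop{\rm dlog}\nolimits}
\newcommand{\cone}{\mathop{\rm cone}\nolimits}
\newcommand{\OO}{{\cal O}}
\begin{document}

\begin{center}
{\Large\bf Eilenberg--MacLane spaces of presheaves with transfers\\[2mm]
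over a noetherian base}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}
\tableofcontents

\section{Introduction}

Let $F$ be a presheaf with transfers over a perfect field and let
$C_*(F)$ be its singular complex. The main theorem of Voevodsky's
lectures \cite[Th.~2.3.1]{L} says that for $U$ smooth and $p\ge 0$
$$\Hom_{Ho_{\af,\bullet}}(U_+,K(F[p]))=\HH^p(U_{Nis},C_*(F)).$$
Thus one application of $C_*$, followed by Nisnevich localization,
already gives an $\af$-local object. The general construction of
Morel and Voevodsky \cite{MV} alternates these two operations
infinitely many times.

We extend this theorem to every noetherian base $S$ of finite
dimension $d$. There, $d+1$ applications of $C_*$ suffice. If $R$
denotes an injective resolution, then for all presheaves with
transfers $F$ and all $p\ge 0$
$$\Hom_{Ho_{\af,\bullet}}(U_+,K(F[p]))=
\HH^p\bigl(U_{Nis},\,(C_*\,\tau^{\le p}R)^{d}\,C_*(F)\bigr).$$
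The base may be singular, its residue fields may be imperfect, and no
prime is inverted. For every $d$ the number $d+1$ is the best
possible. For sheaves without transfers no finite number works, even
over a field.

Section 2 states these results (\ref{main} and \ref{sharp}) and
compares them with earlier work. Section 3 is the geometric part. It
treats presheaves over a local base which depend only on a
neighborhood of the closed fiber, and shows that they behave as
presheaves do over a field. In Section 4 we deduce that each
application of $C_*$ removes the failure of $\af$-locality in one more
codimension of $S$. The examples are in Section 5.

\section{The singular complex and its iterates}

\subsection{Recollections}

Throughout, $S$ is noetherian of finite dimension and $Sm/S$ is the
category of separated smooth $S$-schemes of finite type. Sheaves and
cohomology refer to the Nisnevich topology, and $aF$ is the sheaf
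associated to $F$. Complexes are numbered cohomologically, and $H^iC$
is the cohomology {\em presheaf} of $C$. A morphism of complexes of
presheaves is a {\em local} quasi-isomorphism if it induces
isomorphisms on the $aH^i$.

\begin{piece}\label{transfers}\rm
Transfers are taken with respect to the finite correspondences over
$S$ of Suslin and Voevodsky. We use the following facts
\cite[\S\S 9, 10]{CD}.
\begin{description}
\item[a.] A closed subscheme of $X\times_SY$ which is finite and flat
over $X$ defines a finite correspondence from $X$ to $Y$. This is
compatible with base change in $X$ and with sums of relative
divisors. Composition with a morphism $Y\sr Y'$ is the direct image of
cycles.
\item[b.] If $F$ has transfers, so has $aF$. A complex $C$ of
presheaves with transfers admits a functorial local quasi-isomorphism
$C\sr RC$ to a complex with transfers for which
$$H^i(RC(U))=\HH^i(U,C)\quad\mbox{for all $U$ and $i$.}$$
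One can take a $K$-injective resolution of $aC$ among sheaves with
transfers. The displayed property determines $RC$ up to
quasi-isomorphism of complexes of presheaves. We use the same notation
in the absence of transfers.
\item[c.] Call {\em essentially smooth} a noetherian scheme which is a
cofiltered limit of objects of $Sm/S$ with affine \'etale transition
maps. Presheaves, and their transfers, extend to such schemes by
taking colimits. This extension commutes with hypercohomology. In
particular everything can be restricted from $S$ to an open subscheme
or to $\Spec\OO_{S,s}$.
\end{description}
\end{piece}

\begin{piece}\label{sing}\rm
Let $C$ be a complex of abelian presheaves in degrees $\le 0$. Its
singular complex $C_*(C)$ is the total complex of
$U\mapsto C(U\times\Delta^{\bullet})$. The presheaves $H^iC_*(C)$ are
homotopy invariant. If the $H^iC$ are already homotopy invariant, then
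$C\sr C_*(C)$ is a quasi-isomorphism.

A complex $M$ is {\em strictly invariant} if all $\HH^i(-,M)$ are
homotopy invariant. By finiteness of cohomological dimension this
holds if each sheaf $aH^iM$ is strictly invariant. A {\em stable
equivalence} is a morphism which induces a bijection on $\Hom(-,M)$,
in the derived category of abelian sheaves, for every strictly
invariant $M$.

As in \cite{L}, $K(C)$ is the pointed simplicial sheaf attached to
$aC$, and $Ho_{\bullet}$ and $Ho_{\af,\bullet}$ are the pointed
simplicial and $\af$-homotopy categories. The next two facts are
formal and hold over any base; see \cite[\S 2.3]{MV} and
\cite[\S\S 2.3, 2.5]{L}.
\begin{description}
\item[a.] One has $\Hom_{Ho_{\bullet}}(U_+,K(C))=\HH^0(U,C)$. The
object $K(C)$ is $\af$-local if and only if $\HH^i(-,C)$ is homotopy
invariant for all $i\le 0$.
\item[b.] The map $C\sr C_*(C)$ is a stable equivalence, and
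$K(C)\sr K(C_*(C))$ is an $\af$-equivalence. (Each
$C\sr C(-\times\Delta^m)$ is an $\af$-homotopy equivalence, and
remains one after sheafification.)
\end{description}
\end{piece}

\subsection{Statement of the results}

\begin{definition}\label{iter}
For a complex of presheaves $C$ in degrees $\le 0$, put
$$C^{(1)}=C_*(C),\qquad C^{(n+1)}=C_*(\tau^{\le 0}RC^{(n)}).$$
\end{definition}
Up to quasi-isomorphism, this construction commutes with the
restrictions of \ref{transfers}c. The $K(C^{(n)})$ are the successive
stages of the construction of Morel and Voevodsky. By \ref{sing} there
is a natural map
\begin{equation}\label{chain}
\begin{array}{l}
\theta_n:\ \HH^0(U,C^{(n)})=\Hom_{Ho_{\bullet}}(U_+,K(C^{(n)}))
\longrightarrow\\[2mm]
\qquad\longrightarrow\Hom_{Ho_{\af,\bullet}}(U_+,K(C^{(n)}))
=\Hom_{Ho_{\af,\bullet}}(U_+,K(C)).
\end{array}
\end{equation}
It is bijective when $K(C^{(n)})$ is $\af$-local.

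\begin{theorem}\label{main}
Let $S$ be a noetherian scheme of dimension $d$, and let $C$ be a
complex of presheaves with transfers on $Sm/S$ in degrees $\le 0$.
Then $K(C^{(d+1)})$ is $\af$-local. In particular, for any presheaf
with transfers $F$, any $U$ in $Sm/S$ and any $p\ge 0$,
$$\Hom_{Ho_{\af,\bullet}}(U_+,K(F[p]))=
\HH^p\bigl(U_{Nis},\,(C_*\,\tau^{\le p}R)^{d}\,C_*(F)\bigr).$$
\end{theorem}
The formula is (\ref{chain}) for $C=F[p]$ and $n=d+1$. The proof of
the first assertion is completed in \ref{end}.

\begin{theorem}\label{sharp}
{\bf (i)} Let $S$ be a smooth variety of dimension $d\ge 1$ over a
field of characteristic zero. There are a sheaf with transfers $F$ on
$Sm/S$ and an open $U\subset S$ such that $\theta_d$ is not injective
for $C=F$.

\noindent
{\bf (ii)} Let $k$ be any field. There is an abelian sheaf $F$ on
$Sm/k$ such that, for $C=F$ and $U=\Spec k$, none of the $\theta_n$ is
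injective.
\end{theorem}

\begin{remark}\rm
Over a perfect field, \ref{main} is Voevodsky's theorem. It rests on
the strict invariance of homotopy invariant sheaves with transfers.
Suslin \cite{Su} extended strict invariance to imperfect fields after
inverting the characteristic, and Druzhinin's preprint \cite{Dr}
treats integral coefficients over any field. The case of a field is
therefore not claimed as new, although our proof includes it and uses
neither paper.

Over a base of positive dimension strict invariance fails
(\cite[Rem.~4.9]{Ay1}, \cite{DKO}). The closest earlier work is that
of Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO}. For framed
presheaves over a one-dimensional base, they write the motivic
localization as the motivic localization for their trivial fiber
topology, followed by Nisnevich localization. I know of no earlier
finite bound for the iteration \ref{iter} over a base of positive
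dimension. Over $\Spec\zz$, for instance, \ref{main} says that it
stops at the second stage.

For sheaves of sets, Balwe, Rani and Sawant \cite{BRS} showed that
passage to naive $\af$-connected components may have to be repeated
arbitrarily often. Statement \ref{sharp}(ii) is an abelian counterpart
of this.
\end{remark}

\begin{remark}\rm
The examples of \ref{sharp} have $p=0$. They show that \ref{main},
which is uniform in $p$, can be improved neither by lowering $d+1$ nor
by omitting transfers. We do not determine the least number of stages
for a fixed $p>0$.
\end{remark}

\section{Presheaves near the closed fiber}

\subsection{Excision on a relative affine line}

Let $T$ be an essentially smooth henselian local scheme and let
$A=\af_T$, with coordinate $t$. Let $f\in\OO(T)[t]$ be monic of
positive degree, with scheme of zeros $Z$. The henselization $W$ of $A$
along $Z$ is the limit of the affine \'etale $\pi:V\sr A$ for which
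$\pi^{-1}(Z)\sr Z$ is an isomorphism. As $Z$ is finite over $T$, the
scheme $W$ is the disjoint union of the henselizations of $A$ at the
closed points of $Z$. A subscript $f$ will denote the open subset
where $f$ is invertible.

\begin{proposition}\label{exc}
Let $H$ be a homotopy invariant presheaf with transfers. The maps
$H(A)\sr H(A_f)$ and $H(W)\sr H(W_f)$ are injective, and
$$H(A_f)/H(A)\longrightarrow H(W_f)/H(W)$$
is bijective.
\end{proposition}
For curves over a field such statements are due to Voevodsky
\cite[Lectures 21, 22]{MVW}. We follow his method of inverting $\pi$
up to homotopy by a correspondence, as is also done in \cite{GP}. To
make it work when $T$ has arbitrary dimension we first shrink $V$,
using the classical argument which contracts components of a fiber
(compare \cite[\S 6.7]{BLR}).

\begin{lemma}\label{finite}
Every $V$ as above contains an affine open neighborhood $V'$ of $Z$
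with a finite $T$-morphism $h:V'\sr\af_T$ which vanishes on the scheme
$Z$.
\end{lemma}
\begin{proof}
Embed $V$ as an open subscheme in a projective $T$-scheme $\bar V$.
Being finite over $T$, the scheme $Z$ is closed in $\bar V$. It is
thus an effective Cartier divisor on $\bar V$, with trivial normal
bundle. Since $Z$ is affine, the maps
$$H^1(\bar V,\OO((r-1)Z))\sr H^1(\bar V,\OO(rZ))$$
are onto. These are noetherian $\OO(T)$-modules, so the maps are
bijective for large $r$. For such $r$, a generator of $\OO(rZ)|_Z$
lifts to a section of $\OO(rZ)$. This section and the canonical one
define a morphism $y:\bar V\sr{\bf P}^1_T$ with $y^{-1}(\infty)=rZ$.

The closed set $y(\bar V-V)$ does not meet $\infty$. It is therefore
finite over $T$, and some monic polynomial $\mu$ of positive degree
vanishes on it. Put $h=1/\mu(y):\bar V\sr{\bf P}^1_T$ and
$V'=h^{-1}(\af_T)$. Then $Z\subset V'\subset V$ and $h$ vanishes on
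$Z$. The morphism $V'\sr\af_T$ is proper and quasi-affine, hence
finite.
\end{proof}

\noindent{\bf Proof of \ref{exc}}:
The zeros of $tf+1$ minus the zeros of $f+1$ form a correspondence of
degree one from $T$ to $A_f$. Hence $H(A)=H(T)$ injects into $H(A_f)$.

For the other assertions we may replace $W$ by a neighborhood $V$
carrying a function $h$ as in \ref{finite}. On $V$ there is an
equation
$$t^r+a_1(h)t^{r-1}+\dots+a_r(h)=0,$$
where the $a_i$ are polynomials over $\OO(T)$. Fix $n\ge 2$ greater
than all their degrees, and put
$$\rho=t+h^n:V\sr A.$$
Substituting $t=\rho-h^n$ in the equation shows that $h$ is integral
over $\OO(T)[\rho]$. So $\rho$ is finite. As a finite map of smooth
relative curves it is also flat. It agrees with $\pi$ on $Z$, so its
transpose ${}^t\rho$ is a correspondence from $A$ to $V$ which takes
$A_f$ to $V_f$.

We will construct homotopies of correspondences
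\begin{equation}\label{homot}
{}^t\rho\circ\pi\ \sim\ id_V+\Theta,\qquad
\pi\circ{}^t\rho\ \sim\ id_A+\Theta'
\end{equation}
which take $V_f\times\af$ to $V_f$ and $A_f\times\af$ to $A_f$
respectively, where $\Theta$ takes all of $V$ to $V_f$ and $\Theta'$
takes all of $A$ to $A_f$. This suffices. Indeed, $\pi^*$ and
$({}^t\rho)^*$ then induce inverse maps between the cokernels of
$H(A)\sr H(A_f)$ and of $H(V)\sr H(V_f)$. If $\alpha\in H(V)$ vanishes
on $V_f$, then $\Theta^*\alpha=0$. Also $({}^t\rho)^*\alpha$ vanishes
on $A_f$ and so is zero. The first homotopy now gives $\alpha=0$.

\vskip 2mm\noindent
{\bf (a)} On $V\times_TV\times\af$, with coordinates $(u,v,\lambda)$,
consider
$$g=t(v)-t(u)+h(v)^{n-1}\bigl(h(v)-\lambda h(u)\bigr).$$
On the scheme $g=0$ we can eliminate $t(v)$ from the equation above.
The result is a polynomial relation for $h(v)$ with leading term
$\pm h(v)^{nr}$. So this scheme is finite over the $(u,\lambda)$-space
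$V\times\af$. It is thus a relative divisor, in particular flat, and
defines a homotopy. At any of its points with $v\in Z$ one has
$t(u)=t(v)$, and hence $u=v$ because $\pi^{-1}(Z)=Z$. The homotopy
therefore preserves $V_f$.

For $\lambda=0$ we get ${}^t\rho\circ\pi$. For $\lambda=1$ the
function $g$ lies in the invertible ideal $I$ of the diagonal, so its
divisor is the diagonal plus an effective relative divisor $\Theta$.
Near the diagonal $t(v)-t(u)$ generates $I$, because $\pi$ is \'etale,
and the other term of $g$ lies in $h(v)I$. So $g$ generates $I$ at the
points of the diagonal with $v\in Z$. It follows that $\Theta$ does
not meet $V\times_TZ$.

\vskip 2mm\noindent
{\bf (b)} Let $(t,t')$ be the coordinates on $A\times_TA$. The
correspondence $\pi\circ{}^t\rho$ is the divisor of the characteristic
polynomial $\chi(t,t')$ of the function $\pi$ acting on the locally
free module $\rho_*\OO_V$. This polynomial is monic in $t'$ and
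generates the Fitting ideal of $(\rho,\pi)_*\OO_V$. The restriction of
that module to $A\times_TZ$ is the structure sheaf of the diagonal
copy of $Z$, which is defined by the non-zero-divisor $t'-t$. Since
Fitting ideals commute with base change,
$$\chi\equiv(t'-t)\,\epsilon\pmod{f(t')}$$
for a unit $\epsilon$ on $A\times_TZ$.

Put $\chi_0=(1+f(t'))\chi$. Choose $\psi$ monic in $t'$, of degree
$\deg\chi_0-1$, and congruent to $\epsilon$ modulo $f(t')$. This is
possible because that degree is at least $\deg f$. The polynomial
$$(1-\lambda)\chi_0+\lambda(t'-t)\psi$$
is monic in $t'$ and congruent to $(t'-t)\epsilon$. Its divisor is
therefore a homotopy which preserves $A_f$. It gives the second
relation of (\ref{homot}), with
$\Theta'={\rm div}(\psi)-{\rm div}(1+f(t'))$.
\vskip 5mm

\subsection{Excisive presheaves}

In the rest of Section 3 the scheme $S$ is local, with closed point
$s$. We write $X_s$ for the closed fiber of $X$.

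\begin{definition}\label{dexc}
An additive presheaf $P$ is {\em excisive} if $P(X)\sr P(X')$ is
bijective for every \'etale $X'\sr X$ which is an isomorphism on closed
fibers.
\end{definition}
The idea of treating such presheaves like presheaves over the residue
field comes from \cite{DKO}.

An excisive presheaf vanishes over $S-s$ (take $X'$ empty).
Conversely, if a complex $B$ is locally acyclic over $S-s$, the
Mayer--Vietoris sequence shows that the $\HH^i(-,B)$ are excisive.

Let $X$ be essentially smooth, with $X_s$ irreducible, and let $\xi$
be the generic point of $X_s$. For $P$ excisive,
\begin{equation}\label{germ}
P(X^h_\xi)=\colim_Z P(X-Z),
\end{equation}
where $Z$ runs over the proper closed subsets of $X_s$. Indeed, any
Nisnevich neighborhood of $\xi$ can be shrunk until its closed fiber
maps isomorphically onto an open subset of $X_s$.

We will use Gabber's presentation lemma (\cite[Th.~3.1.1]{CHK}, and
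\cite[Th.~1.1]{HK} for finite fields). Let $X$ be smooth and
irreducible of dimension $m$ over a field, $Z$ a proper reduced closed
subscheme, and $x\in Z$. The lemma says that, after shrinking $X$
around $x$, there are an open $Y\subset{\bf A}^{m-1}$ and an \'etale
map $X\sr\af_Y$ which embeds $Z$ as a closed subscheme finite over
$Y$.

\begin{lemma}\label{gabber}
Let $X$ be in $Sm/S$, with $X_s$ irreducible of dimension $m$. Let $Z$
be a proper closed subset of $X_s$ and let $x\in Z$. There are a
henselization $T$ of ${\bf A}^{m-1}_S$ at a point, a monic
$f\in\OO(T)[t]$, and an isomorphism of $X^h_x$ with the henselization
$W$ of $\af_T$ along $f=0$, such that $W_f$ maps to $X-Z$.
\end{lemma}
\begin{proof}
Apply Gabber's lemma to $X_s$, and lift the $m$ coordinate functions to
a neighborhood of $x$ in $X$. The resulting map $\phi$ to
${\bf A}^m_S$ is \'etale at $x$, with trivial residue field extension.
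Let $T$ be the henselization of ${\bf A}^{m-1}_S$ at the image of $x$.
Then $X^h_x$ is the henselization of $\af_T$ at the closed point
$\phi(x)$. The pull-back of $\phi(Z)$ to $\af_T$ is finite over $T$,
so a monic polynomial vanishes on it. Factor this polynomial by
Hensel's lemma according to the closed points of its scheme of zeros.
We take for $f$ the factor belonging to $\phi(x)$. The other factors
are units on $X^h_x$.
\end{proof}

\subsection{Strict invariance}

\begin{theorem}\label{strict}
Let $S$ be local, and let $H$ be an excisive homotopy invariant
presheaf with transfers. Then the sheaf $Q=aH$ is strictly invariant.
\end{theorem}
The sheaf $Q$ vanishes over $S-s$, so the presheaves with transfers
$H^n(-,Q)$ are excisive. We start with an injectivity property.

\begin{lemma}\label{inj}
A section of $Q$ over an essentially smooth $X$ is zero if its germs at
the generic points of $X_s$ are zero.
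\end{lemma}
\begin{proof}
By a limit argument we may take $X$ in $Sm/S$. We must show that the
germ at each $x\in X_s$ vanishes. Passing to a Nisnevich neighborhood,
we may assume that $X_s$ is irreducible and that the section comes from
$\alpha\in H(X)$. By (\ref{germ}), $\alpha$ vanishes on some $X-Z$. If
$x\notin Z$ we are done. Otherwise, with the notation of \ref{gabber},
$\alpha$ vanishes on $W_f$. By \ref{exc} it vanishes on $W=X^h_x$.
\end{proof}

\noindent{\bf Proof of \ref{strict}}:
The zero section gives a decomposition
$$H^n(X\times\af,Q)=H^n(X,Q)\oplus N^n(X),$$
and $N^n$ is excisive. We prove that $N^n=0$ by induction on $n\ge 0$.
Assume that $N^i=0$ for $i<n$. The Mayer--Vietoris sequences then show
that $N^n$ is a sheaf.

\vskip 2mm\noindent
{\bf (a)} {\em For $T$, $A$ and $f$ as in \ref{exc}, the map
$H^n(A,Q)\sr H^n(A_f,Q)$ is injective.}

For $n=0$ this follows from \ref{inj}. For $n>0$ one has $H^n(W,Q)=0$,
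and the sequence
$$H^{n-1}(A_f,Q)\oplus H^{n-1}(W,Q)\sr H^{n-1}(W_f,Q)\sr
H^n(A,Q)\sr H^n(A_f,Q)$$
is exact. By induction $H^{n-1}(-,Q)$ is a homotopy invariant presheaf
with transfers. Applying \ref{exc} to it, we see that the first arrow
is onto.

\vskip 2mm\noindent
{\bf (b)} {\em If $\xi$ is a generic point of $X_s$ and $T=X^h_\xi$,
then $N^n(T)=0$.}

The closed fiber of $A=\af_T$ is now the affine line over a field.
Each of its proper closed subsets lies among the zeros of a monic $f$.
If $n>0$, a class in $H^n(A,Q)$ has zero germs. By (\ref{germ}) it
vanishes on some $A_f$, and by (a) it is zero.

Let $n=0$ and $\sigma\in Q(A)$. By (\ref{germ}) and \ref{inj}, the
restriction of $\sigma$ to some $A_f$ comes from an element
$\beta\in H(A_f)$. Let $W$ be the henselization of $A$ along $f=0$.
Then $H(W)=Q(W)$. The closed fiber of each component of $W_f$ is at
most a point, so $H(W_f)=Q(W_f)$ by (\ref{germ}). Hence
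$\beta|_{W_f}$ lies in $H(W)$. By \ref{exc}, $\beta$ comes from
$H(A)=H(T)$. By \ref{inj}, $\sigma$ comes from $T$ as well.

\vskip 2mm\noindent
{\bf (c)} {\em One has $N^n(X^h_x)=0$ for all $X$ in $Sm/S$ and
$x\in X$.}

We may assume that $x\in X_s$ and that $X_s$ is irreducible, and we
use induction on $m=\dim X_s$. After replacing $X$ by a Nisnevich
neighborhood, a given germ is represented by $\alpha\in N^n(X)$. By
(b) and (\ref{germ}), $\alpha$ vanishes on $X-Z$ for a proper closed
subset $Z$ of $X_s$. We may assume that $x\in Z$; in particular $m>0$.
Take $T$, $f$ and $W$ as in \ref{gabber}, and put $Y=T\times\af$.

The class $\alpha\in H^n(W\times\af,Q)$ vanishes on $W_f\times\af$. By
Mayer--Vietoris it is the pull-back of a class
$$\alpha'\in H^n(\af_T\times\af,Q)=H^n(\af_Y,Q)$$
which vanishes where $f$ is invertible. By (a), $\alpha'$ vanishes on
$\af_{T'}$ for each henselization $T'$ of $Y$. Since $N^n$ is a sheaf,
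the component of $\alpha'$ in $N^n(Y)$ is zero. So $\alpha'$ comes
from $Y=T\times\af$. By the induction on $m$ we have $N^n(T)=0$, so
$\alpha'$ comes from $T$. Thus $\alpha$ comes from $H^n(W,Q)$, and as
it lies in $N^n(W)$ it is zero.

The sheaf $N^n$ has zero stalks, and the theorem follows.
\vskip 5mm

\section{Induction on the dimension of the base}

\subsection{The limit of the iteration}

Let $S$ be arbitrary again, and let $C$ be as in \ref{main}. Let
$C^{(\infty)}$ be the colimit of the sequence
$$C^{(1)}\sr\tau^{\le0}RC^{(1)}\sr C^{(2)}\sr
\tau^{\le0}RC^{(2)}\sr\cdots.$$

\begin{lemma}\label{limit}
{\bf (i)} The presheaves $\HH^i(-,C^{(\infty)})$ are homotopy
invariant for $i\le 0$.

\noindent
{\bf (ii)} Each $C^{(n)}\sr C^{(\infty)}$ is a stable equivalence and
is onto on $aH^0$.

\noindent
{\bf (iii)} This map is a local quasi-isomorphism if and only if
$K(C^{(n)})$ is $\af$-local.
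\end{lemma}
\begin{proof}
Hypercohomology commutes with filtered colimits. Computing the colimit
along the terms $\tau^{\le0}RC^{(n)}$ gives
$\HH^i(-,C^{(\infty)})=H^iC^{(\infty)}$ for $i\le 0$. Computing it
along the terms $C^{(n)}$ shows that this presheaf is homotopy
invariant. This proves (i).

Every arrow of the sequence is either a local quasi-isomorphism or of
the form $E\sr C_*(E)$. Both kinds are stable equivalences and are
onto on $aH^0$, and these properties pass to the colimit. This proves
(ii).

The ``only if'' part of (iii) follows from (i). Conversely, let
$K(C^{(n)})$ be $\af$-local. The cohomology presheaves of
$\tau^{\le0}RC^{(n)}$ are then homotopy invariant, so
$C^{(n)}\sr C^{(n+1)}$ is a local quasi-isomorphism. The same argument
applies to all later arrows.
\end{proof}

\begin{lemma}\label{cexc}
Let $S$ be local. Let $E$ be a complex of presheaves with transfers in
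degrees $\le0$ such that the $H^iE$ are excisive. Then $C_*(E)$ is
strictly invariant.
\end{lemma}
\begin{proof}
For $X'\sr X$ as in \ref{dexc}, each
$E(X\times\Delta^m)\sr E(X'\times\Delta^m)$ is a quasi-isomorphism. So
the $H^iC_*(E)$ are excisive. They are homotopy invariant and have
transfers, so \ref{strict} applies to them.
\end{proof}

\begin{proposition}\label{step}
Let $S$ be local, with closed point $s$. If $K(C^{(n)})$ is
$\af$-local over $S-s$, then $K(C^{(n+1)})$ is $\af$-local over $S$.
\end{proposition}
\begin{proof}
Consider the complexes of presheaves with transfers
$$B=\cone(RC^{(n)}\sr RC^{(\infty)}),\qquad
B'=\cone(\tau^{\le0}RC^{(n)}\sr\tau^{\le0}RC^{(\infty)}).$$
The complex $C_*(B')$ is the cone of a map from $C^{(n+1)}$ to
$C_*(\tau^{\le0}RC^{(\infty)})$. By \ref{limit}(i) the target is
locally quasi-isomorphic to $C^{(\infty)}$, and $K(C^{(\infty)})$ is
$\af$-local. It is therefore enough to prove that $C_*(B')$ is locally
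acyclic.

Put $E=\tau^{\le-1}B'$ and $P=H^0B'$. There is a distinguished
triangle of complexes of presheaves
$$C_*(E)\sr C_*(B')\sr C_*(P).$$
We show that its two outer terms are locally acyclic.

The presheaf $P$ is the cokernel of
$\HH^0(-,C^{(n)})\sr\HH^0(-,C^{(\infty)})$. It need not be excisive.
However, by \ref{limit}(i) it is a quotient of a homotopy invariant
presheaf, and so it is homotopy invariant. Hence $C_*(P)$ is
quasi-isomorphic to $P$. By \ref{limit}(ii), $aP=0$.

By the hypothesis and \ref{limit}(iii), $B$ is locally acyclic over
$S-s$. So the presheaves $H^iB=\HH^i(-,B)$ are excisive. The five
lemma gives $H^iB'=H^iB$ for $i\le-1$. Thus \ref{cexc} applies to $E$,
and $C_*(E)$ is strictly invariant.

On the other hand $E\sr B'$ is a local quasi-isomorphism because
$aP=0$, and $B'\sr B$ is one because $C^{(n)}$ and $C^{(\infty)}$ are
in degrees $\le 0$. By \ref{limit}(ii), $B$ is stably equivalent to
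zero. Hence so are $E$ and $C_*(E)$. A strictly invariant complex
which is stably equivalent to zero has zero identity morphism in the
derived category of sheaves. So $C_*(E)$ is locally acyclic.
\end{proof}

\subsection{End of the proof of \ref{main}}\label{end}

We use induction on $d$. By \ref{limit}(iii) the assertion can be
tested on stalks, so we may assume that $S$ is local, with closed
point $s$.

If $d=0$, an \'etale map which is an isomorphism on closed fibers is
an isomorphism. Every presheaf with transfers is then excisive, and
$C^{(1)}=C_*(C)$ is strictly invariant by \ref{cexc}.

If $d>0$, the scheme $S-s$ has dimension at most $d-1$. By induction
$K(C^{(d)})$ is $\af$-local over $S-s$. By \ref{step},
$K(C^{(d+1)})$ is $\af$-local over $S$.

\section{Two examples}

\subsection{A criterion for lower bounds}

We say that a morphism of abelian sheaves $r:G\sr G'$ {\em kills
homotopies} if $r(0^*\gamma)=r(1^*\gamma)$ for all $U$ and all
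$\gamma\in G(U\times\af)$.

\begin{lemma}\label{lower}
Let $F=G_n\sr G_{n-1}\sr\dots\sr G_0$ be morphisms which kill
homotopies. Suppose that $x\in F(U)$ has non-zero image in $G_0(U)$,
and that $x:U_+\sr F$ is trivial in $Ho_{\af,\bullet}$. Then
$\theta_n$ is not injective for $C=F$.
\end{lemma}
\begin{proof}
We extend $F\sr G_{n-j}$ to a morphism of complexes
$F^{(j)}\sr G_{n-j}$, for $j=1,\dots,n$. For $j=1$ this is the
hypothesis on the first arrow. A morphism $F^{(j)}\sr G_{n-j}$ factors
through $aH^0F^{(j)}$, and so extends to $\tau^{\le0}RF^{(j)}$. Its
composite with the next arrow kills homotopies, and so extends to
$F^{(j+1)}$. The case $j=n$ shows that the class of $x$ in
$\HH^0(U,F^{(n)})$ is not zero. By assumption $\theta_n$ sends it to
zero.
\end{proof}

\subsection{The number $d+1$ cannot be lowered}

We prove \ref{sharp}(i). Let $k$ be the ground field. A sheaf with
transfers over an open subset of $S$ extends to $S$ by direct image,
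so we are free to shrink $S$. We may thus assume given an \'etale map
$(t_1,\dots,t_d):S\sr{\bf A}^d_k$ whose image contains the origin,
with all $1+t_j$ invertible. Put $t_{d+1}=0$, and consider the flag
$$\emptyset=S_{-1}\subset S_0\subset\dots\subset S_d=S,\qquad
S_e=\{t_{e+1}=\dots=t_d=0\}\quad(0\le e\le d).$$
For $U$ in $Sm/S$, the scheme $U_e=U\times_SS_e$ is smooth over $k$.

\begin{piece}\label{forms}\rm
Differential forms over $k$ are sheaves with transfers on $Sm/k$
\cite{LW}. An integral correspondence acts by pull-back to its generic
point, followed by the trace. Hence $U\mapsto\Omega^e(U_e)$ is a sheaf
with transfers on $Sm/S$.

Call a tuple $f=(f_1,\dots,f_{d+1})$ of functions on $U$ {\em
admissible} if all $1+t_jf_j$ are invertible and if, for some
$0\le i\le d$,
$$U_{i-1}=\emptyset\qquad\mbox{and}\qquad f_j=1\ \mbox{ for }
j\ge i+2.$$
For $0\le e\le d$ put
$$\omega_e(f)=f_{e+1}\,\dlog(1+t_ef_e)\wedge\dots\wedge
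\dlog(1+t_1f_1)\ \in\ \Omega^e(U_e).$$
Let $G_e$ be the smallest subsheaf with transfers of
$U\mapsto\Omega^e(U_e)$ which contains $\omega_e(f)$ for all
admissible $f$. We will apply \ref{lower} to $F=G_d$ and
$x=\omega_d(1,\dots,1)\in F(S)$.
\end{piece}

\begin{piece}\label{log}\rm
A regular form on a smooth $k$-variety is {\em logarithmic} if it has
at most a logarithmic pole at every divisorial valuation of the
function field. Equivalently, it has logarithmic poles on one, and
hence on any, compactification with normal crossing boundary. We need
three properties.

First, logarithmic forms are stable under pull-back
\cite[\S 3.2]{De}. Second, they are stable under traces. Indeed, in
characteristic zero the module of forms with logarithmic pole commutes
with finite extension of the valuation ring. In particular, a form is
logarithmic if it becomes so after a dominant \'etale pull-back.
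Third, every logarithmic form on $V\times\af$ comes from $V$, by the
K\"unneth formula and the vanishing of
$H^0({\bf P}^1,\Omega^1(\infty))$.

Logarithmic forms are studied as a homotopy invariant sheaf with
transfers in \cite{Ro}. The map in the next lemma imitates the
description of the first graded piece of the unit filtration on Milnor
$K$-theory by differential forms \cite{BK}.
\end{piece}

\begin{lemma}\label{res}
For $1\le e\le d$ there is a morphism $r:G_e\sr G_{e-1}$ which kills
homotopies and sends $\omega_e(f)$ to $\omega_{e-1}(f)$ for every
admissible $f$.
\end{lemma}
\begin{proof}
Let $\Lambda(U)$ be the group of $\omega\in\Omega^e(U_e)$ such that
\begin{enumerate}[(1)]
\item $\omega/t_e$ has at most a logarithmic pole along $U_{e-1}$;
\item $\omega$ is logarithmic on each connected component of $U_e$
which meets $U_{e-1}$.
\end{enumerate}
For such $\omega$, let $r(\omega)\in\Omega^{e-1}(U_{e-1})$ be the
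residue of $\omega/t_e$.

We check that $\Lambda$ and $r$ are compatible with transfers. Let
$\omega\in\Lambda(V)$, and let $Z\subset U_e\times_{S_e}V_e$ be
integral, finite and surjective over a component of $U_e$ which meets
$U_{e-1}$. Then $t_e$ has a zero on $Z$, and hence on the component of
$V_e$ to which $Z$ maps. So $\omega$ is logarithmic there, and
$Z^*\omega$ satisfies (2) by \ref{log}.

Let $\sum m_jD_j$ be the divisor of $t_e$ on the normalization of $Z$.
Its direct image is the restriction of the correspondence $Z$ to
$S_{e-1}$. Locally on $V_e$ we can write
$\omega/t_e=\dlog t_e\wedge\alpha+\beta$ with $\alpha$ and $\beta$
regular. So the pull-back of $\omega/t_e$ has a logarithmic pole along
$D_j$, with residue $m_j\,r(\omega)|_{D_j}$. Its trace is
$(Z^*\omega)/t_e$. This trace has a logarithmic pole along $U_{e-1}$,
and its residue is the sum of the traces of these residues. Thus
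$Z^*\omega$ satisfies (1), and $r$ commutes with transfers.

By \ref{log}, the two conditions are local on $U$. So $\Lambda$ is a
sheaf with transfers.

Let $f$ be admissible. If $U_{e-1}$ is empty, then
$\omega_e(f)\in\Lambda(U)$ trivially. If not, the index $i$ of
\ref{forms} is at most $e-1$. Then $f_{e+1}=1$, and $\omega_e(f)$ is
logarithmic. The formula
$$\frac{\dlog(1+t_ef_e)}{t_e}=\frac{f_e\dlog t_e+df_e}{1+t_ef_e}$$
shows that $\omega_e(f)$ satisfies (1) and that
$r(\omega_e(f))=\omega_{e-1}(f)$. It follows that $G_e\subset\Lambda$
and $r(G_e)\subset G_{e-1}$.

Finally let $\omega\in\Lambda(U\times\af)$. On each component of
$U_e\times\af$ which meets $t_e=0$, the form $\omega$ is logarithmic
and hence comes from $U_e$. So $r(\omega)$ comes from $U_{e-1}$, and
$r$ kills homotopies.
\end{proof}

\begin{lemma}\label{null}
The morphism $x:S_+\sr G_d$ is trivial in $Ho_{\af,\bullet}$.
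\end{lemma}
\begin{proof}
Let $E_j\subset\af_S$ be the open subscheme where $1+t_jf_j$ is
invertible, pointed by $f_j=0$. For $0\le i\le d$ put
$Y_i=E_1\wedge\dots\wedge E_{i+1}$. We regard $Y_i$ as a subsheaf of
$Y_d$ by setting the remaining coordinates equal to $1$. With
$O_i=S-S_{i-1}$, define pointed subsheaves
$$X_i=\bigcup_{i\le j\le d}(O_j)_+\wedge Y_j\ \subset\ Y_d,
\qquad X_{d+1}=*.$$
The form $\omega_d(f)$ vanishes when one of the $f_j$ is zero. So
$\omega_d$ defines a pointed morphism $X_0\sr G_d$, through which $x$
factors. It suffices to show that $X_0$ is $\af$-contractible.

Let $W$ be a henselian local scheme of $Sm/S$ whose closed point lies
over $S_e-S_{e-1}$. Then $X_i(W)$ is $Y_e(W)$ if $e\ge i$, and is a
point otherwise. Comparing stalks, we get
$$X_i/X_{i+1}=(O_i/O_{i+1})\wedge E_1\wedge\dots\wedge E_{i+1}.$$
This sheaf has non-trivial stalks only for $e=i$. In that case
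$t_{i+1}$ lies in the maximal ideal of $W$, so $E_{i+1}(W)=\af(W)$. We
may therefore replace the last factor by $\af$ without changing the
sheaf. Hence $X_i/X_{i+1}$ is $\af$-contractible.

Collapsing an $\af$-contractible subsheaf is an $\af$-equivalence. By
descending induction on $i$, all the $X_i$ are $\af$-contractible.
\end{proof}

The image of $x$ in $G_0(S)\subset\OO(S_0)$ is
$\omega_0(1,\dots,1)=1$, and $S_0$ is not empty. Lemmas \ref{res} and
\ref{null} thus give the hypotheses of \ref{lower} with $n=d$. This
proves \ref{sharp}(i).

\subsection{Sheaves without transfers}

We now work on $Sm/k$, for any field $k$. The next proof uses covers by
schemes which receive no non-constant map from $\af$, a device
employed by Ayoub in \cite{Ay2}.

\begin{lemma}\label{cover}
For every abelian sheaf $G$ there is an epimorphism of abelian sheaves
$G'\sr G$ which kills homotopies and is an $\af$-equivalence.
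\end{lemma}
\begin{proof}
Every smooth scheme is covered by open subschemes which embed in tori.
So there is an epimorphism $P=\bigoplus\zz(X_\alpha)\sr G$, where each
$X_\alpha$ embeds in a torus and $\zz(X)$ is the free abelian sheaf on
$X$.

For $U$ smooth and connected, $\zz(X_\alpha)(U)$ is the free abelian
group on $X_\alpha(U)$. Indeed, a section is determined by its generic
value, which is a combination of distinct rational maps. Each of these
maps extends over every henselian local ring of $U$, and so is a
morphism. Since $X_\alpha(U\times\af)=X_\alpha(U)$, the sheaf $P$ is
homotopy invariant.

Let $J$ be the kernel of $P\sr G$, and put
$M=J\otimes(\zz(\af)/\zz(0))$. Let $G'$ be the push-out of $J\sr P$
and of the map $J\sr M$ given by the point $1$. The map $P\sr G$ and
the zero map on $M$ give an exact sequence
$$0\sr M\sr G'\sr G\sr 0.$$
Multiplication on $\af$ contracts $M$. The sheaf $G$ is locally
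equivalent to the bar construction $m\mapsto G'\times M^m$, and each
$G'\sr G'\times M^m$ is an $\af$-homotopy equivalence. A termwise
$\af$-equivalence of simplicial sheaves is an $\af$-equivalence
\cite[\S 2, Prop.~2.14]{MV}. Hence $G'\sr G$ is one.

On the small site of a smooth scheme, the sheaf of sets $\af$ is the
disjoint union of $\{0\}$, $\{1\}$, and the sheaf of functions which
are not identically $0$ or $1$ on any component. On that site we
therefore have $M=J\oplus M'$ and $G'=P\oplus M'$, with $M'$ mapping to
zero in $G$. So the image of $G'(U\times\af)$ in $G(U\times\af)$ is the
image of $P(U\times\af)=P(U)$. Thus $G'\sr G$ kills homotopies.
\end{proof}

\noindent{\bf Proof of \ref{sharp}(ii)}:
Put $G_0={\bf G}_a$, and obtain $G_{n+1}\sr G_n$ from \ref{cover}. All
the $G_n$ are $\af$-contractible. Since evaluation at $\Spec k$ is
exact, $1\in G_0(k)$ lifts to $G_n(k)$. By \ref{lower}, $\theta_n$ is
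not injective for $G_n$. The sheaf $F=\bigoplus_nG_n$ has each $G_n$
as a direct summand, so no $\theta_n$ is injective for $F$.

\end{document}
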